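\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oY}{\overline{\mathcal{Y}}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Regular matrix Hessenberg varieties]{The equations and singularities of a regular matrix Hessenberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Insko, Tymoczko, and Woo computed the class of a regular Hessenberg variety from a determinantal ideal on the space of $n\times n$ matrices, in analogy with Knutson and Miller's theory of matrix Schubert varieties. We determine exactly when their ideal is Cohen--Macaulay and exactly when it is prime. We then show that no other choice of equations completes the analogy. For almost every Hessenberg function and every regular operator, the matrix Hessenberg variety itself is neither normal nor Cohen--Macaulay. Up to a flag bundle, every projective scheme is a fiber of the natural collapsing onto such a variety, and its equations can require degree $2^{\sqrt n-O(\log n)}$.
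\end{abstract}

\maketitle

Let $n\ge 2$, write $[n]=\{1,\ldots,n\}$, and let $B$ be the upper triangular subgroup of $G=GL_n(\C)$. We identify $G/B$ with the variety of complete flags $F_\bullet$ in $\C^n$. A \emph{Hessenberg function} is a nondecreasing map $h:[n]\to[n]$ with $h(i)\ge i$ for all $i$. It is \emph{indecomposable} if $h(i)>i$ for all $i<n$. Together with an operator $X$ on $\C^n$, it defines the \emph{Hessenberg variety}
$$\Y_{X,h}=\{F_\bullet\in G/B\mid XF_i\subseteq F_{h(i)}\text{ for all }i\}.$$
We always take $X$ to be \emph{regular}, meaning that it has a cyclic vector, and $h$ to be indecomposable. Then $\Y_{X,h}$ is reduced and irreducible, of codimension $\sum_i(n-h(i))$~\cite{Pre18,AFZ20}. It is smooth if $X$ is also semisimple~\cite{DMPS92}.

Let $M_n$ be the space of $n\times n$ matrices and $\pi:G\to G/B$ the projection. If $Y$ is a Schubert variety, the closure of $\pi^{-1}(Y)$ in $M_n$ is a matrix Schubert variety. Fulton showed that it is Cohen--Macaulay and that minors generate its prime ideal~\cite{Ful92}. Knutson and Miller showed that this ideal has a squarefree initial ideal, and that its multidegree and $K$-polynomial are a Schubert and a Grothendieck polynomial~\cite{KM05}. The corresponding object for $\Y_{X,h}$ is the \emph{matrix Hessenberg variety}
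$$\oY_{X,h}=\overline{\pi^{-1}(\Y_{X,h})}\subseteq M_n.$$

Insko, Tymoczko, and Woo brought these methods to Hessenberg varieties~\cite{ITW20}. Let $v_1,\ldots,v_n$ be the columns of a generic matrix. Their ideal $J_{X,h}\subseteq\C[M_n]$ is generated by the minors of size $h(j)+1$ of the matrices
$$[\,v_1\ \cdots\ v_{h(j)}\ \ Xv_1\ \cdots\ Xv_j\,],\qquad j\in[n].$$
It defines the \emph{matrix Hessenberg scheme} $Z_{X,h}$, which agrees with $\oY_{X,h}$ on $G$. Let $w_h\in S_{2n}$ send $j+h(j)$ to $n+j$ for each $j$, and be increasing on the remaining positions. They proved that the specialized Schubert polynomial
$$P_h=\Sch_{w_h}(x_1,\ldots,x_{h(1)},\,x_1,\,x_{h(1)+1},\ldots,x_{h(2)},\,x_2,\ldots,x_{h(n)},\,x_n)$$
represents the cohomology class of $\Y_{X,h}$. The same specialization $\widehat P_h$ of the Grothendieck polynomial, normalized as in~\cite{KM05}, represents its $K$-class.

Their proof discards everything supported on singular matrices. It therefore does not decide whether $J_{X,h}$ is prime or Cohen--Macaulay, or whether $P_h$ is a multidegree. Later results resemble the Schubert case. Goldin and Precup described $Z_{X,h}$ for operators in the minimal sheet, where the nilpotent case gives a union of matrix Schubert varieties~\cite{GP24,GP25}. Gr\"obner bases are known for certain affine patches and cells of regular nilpotent Hessenberg varieties~\cite{DH22,CDHR23}. Our first theorem classifies the ideals $J_{X,h}$ that are Cohen--Macaulay or prime, for all regular operators.

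\begin{theorem}\label{theorem: classification}
Let $X$ be regular and $h$ indecomposable.
\begin{enumerate}
\item The scheme $Z_{X,h}$ is Cohen--Macaulay if and only if it is equidimensional, if and only if
$$h(1)+h(i)\ge n+i-1\qquad\text{for }2\le i\le h(1).$$
In this case its multidegree is $P_h$ and its $K$-polynomial is $\widehat P_h$.
\item The ideal $J_{X,h}$ is prime if and only if $Z_{X,h}$ is irreducible, if and only if $P_h$ is the multidegree of $\oY_{X,h}$, if and only if
$$h(1)+h(i)\ge n+i\qquad\text{for }2\le i\le h(1).$$
\end{enumerate}
\end{theorem}

These inequalities force $h(h(1))\ge n-1$, so they are very restrictive. One might hope that the extra components of $Z_{X,h}$ are the only problem, and that a better list of minors would cut out a well-behaved variety $\oY_{X,h}$. Our main theorem rules this out.

We say that a statement holds for \emph{almost all} $h$ if there is $c>0$ such that, for large $n$, it fails for a proportion at most $\exp(-cn^{1/3})$ of the indecomposable Hessenberg functions on $[n]$. Let
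$$\tY_{X,h}=\{(F_\bullet,A)\in\Y_{X,h}\times M_n\mid \text{column $j$ of $A$ lies in $F_j$ for all $j$}\}.$$
This is a vector bundle over $\Y_{X,h}$, and the second projection $q:\tY_{X,h}\to\oY_{X,h}$ is proper and birational. By a \emph{flag bundle} we mean a fiber product of complete flag bundles of vector bundles.

\begin{theorem}\label{theorem: main}
\leavevmode
\begin{enumerate}
\item For almost all $h$ and every regular $X$, the variety $\oY_{X,h}$ is neither normal nor Cohen--Macaulay.
\item Fix a nonempty projective scheme $Y$. For almost all $h$ and every regular $X$, some fiber of $q$ is a flag bundle over $Y$. In particular, for almost all $h$ and every regular semisimple $X$, the normalization of $\oY_{X,h}$ does not have rational singularities.
\item Let $m\ge3$ and $n=m(4m-5)$. There is an indecomposable $h$ on $[n]$ such that, for every regular $X$, any set of polynomials with zero set $\oY_{X,h}$ contains one of degree at least
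$$\frac1{m-1}\binom{2m-4}{m-2}=2^{\sqrt n-O(\log n)}.$$
\end{enumerate}
\end{theorem}

For large $m$, the varieties in part (3) are thus not cut out, even as sets, by minors of polynomial size with entries of polynomial degree. Their ideals have no squarefree initial ideal, for any term order and any linear coordinates, since a squarefree monomial has degree at most $n^2$. Part (2) is in the spirit of Vakil's Murphy's law~\cite{Vak06}, and our encoding of $Y$ is modeled on Reineke's proof that every projective variety is a quiver Grassmannian~\cite{Rei13}.

\begin{example}
Let $n=4$ and $h=(2,3,4,4)$, the example computed in~\cite{ITW20}. Since $h(1)+h(2)=5$, the scheme $Z_{X,h}$ is Cohen--Macaulay but reducible. Its second component is the locus where $v_1$ and $v_2$ are dependent. Accordingly
\begin{align*}
P_h={}&\bigl(x_1^3+6x_1^2x_2+3x_1x_2^2+3x_1^2x_3+2x_1x_2x_3+x_2^2x_3\bigr)\\
&+\bigl(x_1^3+x_1^2x_2+x_1x_2^2+x_2^3\bigr).
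\end{align*}
The second summand is the multidegree of the extra component. The first is the multidegree of $\oY_{X,h}$, and equals
$$\Sch_{4123}+\Sch_{3214}+2\Sch_{3142}+2\Sch_{2413}+\Sch_{2341}+\Sch_{1432}.$$
\end{example}

\section{Comparing the scheme to the variety}

This section records what we use from~\cite{ITW20} and identifies the multidegree of $\oY_{X,h}$. We grade $\C[M_n]$ by giving the entries of column $j$ the degree $x_j$. Throughout, put
$$\lambda_j=n-h(j),\qquad |\lambda|=\lambda_1+\cdots+\lambda_n.$$
The sequence $\lambda$ is nonincreasing. Since $Z_{X,h}\cap G=\pi^{-1}(\Y_{X,h})$ as schemes, $\oY_{X,h}$ is the only component of $Z_{X,h}$ that meets $G$, and it has codimension $|\lambda|$.

\begin{proposition}\label{proposition: expected}
Every component of $Z_{X,h}$ has codimension at most $|\lambda|$. If $\codim Z_{X,h}=|\lambda|$, then $Z_{X,h}$ is Cohen--Macaulay, with multidegree $P_h$ and $K$-polynomial $\widehat P_h$.
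\end{proposition}

\begin{proof}
By~\cite[Section 5]{ITW20}, the scheme $Z_{X,h}$ is the intersection of the matrix Schubert variety of $w_h$ with a linear subspace $M_n\subseteq M_{2n}$. That matrix Schubert variety has codimension $|\lambda|$, which gives the first claim. It is Cohen--Macaulay~\cite{Ful92}. Hence, if the intersection has codimension $|\lambda|$, the linear forms defining $M_n$ are a regular sequence on it. These forms are homogeneous when the columns of $M_{2n}$ are graded by the list of variables in the definition of $P_h$. A graded free resolution of the matrix Schubert variety therefore restricts to one of $Z_{X,h}$, and the formulas of~\cite{KM05} give the rest.
\end{proof}

The map $q$ is a collapsing of a vector bundle in the sense of Kempf~\cite{Kem76}. Berget and Fink use the analogous map for torus orbits in Grassmannians~\cite{BF18}. It is an isomorphism over $G$, and its image is $\oY_{X,h}$ because $\tY_{X,h}$ is irreducible. The preimage of the singular matrices is the union of the divisors
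$$D_i=\{(F_\bullet,A)\in\tY_{X,h}\mid\text{column $i$ of $A$ lies in }F_{i-1}\},\qquad i\in[n].$$
Each $D_i$ is a subbundle of $\tY_{X,h}$ of corank one.

\begin{proposition}\label{proposition: multidegree}
The multidegree of $\oY_{X,h}$ has degree at most $n-j$ in $x_j$. It is the unique linear combination of the $\Sch_w$ with $w\in S_n$ that represents $[\Y_{X,h}]$.
\end{proposition}

\begin{proof}
The multidegree is the equivariant class for the torus that scales columns, so it is the pushforward of $[\tY_{X,h}]$. Inside $\Y_{X,h}\times M_n$, the subbundle $\tY_{X,h}$ is the zero scheme of a regular section of $\bigoplus_j\C^n/F_j$, where the torus has weight $x_j$ on summand $j$. The Euler class of this bundle has degree $n-j$ in $x_j$, and integrating over $\Y_{X,h}$ gives the bound. The multidegree represents $[\Y_{X,h}]$~\cite[Section 1]{ITW20}. Finally, the $\Sch_w$ with $w\in S_n$ are a basis of the polynomials obeying these degree bounds, and they map to a basis of $H^*(G/B)$.
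\end{proof}

\section{Rank conditions on a regular operator}

We now compute the dimension of $Z_{X,h}$ for every $h$ and prove Theorem~\ref{theorem: classification}. Regularity enters through the following lemma, a form of the dimension result in~\cite{Pre18}. Let $\mathfrak b\subseteq M_n$ be the space of upper triangular matrices.

\begin{lemma}\label{lemma: flat}
If $X$ is regular, the map $\psi:G\to M_n/\mathfrak b$ given by $\psi(g)=g^{-1}Xg$ is flat, and its image contains $0$.
\end{lemma}

\begin{proof}
Restrict the $n$ coefficients of the characteristic polynomial to a coset of $\mathfrak b$. Their top-degree forms are the elementary symmetric functions of the diagonal entries, which form a regular sequence. So the conjugacy class of $X$ meets the coset in dimension at most $\dim\mathfrak b-n$. The centralizer of $X$ has dimension $n$, so the fibers of $\psi$ have dimension at most $\dim\mathfrak b$. A map between smooth varieties whose fibers have the expected dimension is flat. The image contains $0$ because $X$ can be triangularized.
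\end{proof}

For $S=\{s_1<\cdots<s_k\}\subseteq[n]$, let $M_S$ be the set of matrices whose $i$-th column depends on the earlier columns exactly when $i\in S$. These sets partition $M_n$, and
$$\codim M_S=\sum_{t=1}^k(n-s_t+t).$$
Define
$$d_j=|S\cap[j]|,\qquad a_0=0,\qquad a_j=j-d_j-d_{h(j)}\quad(j\in[n]).$$
Call $j\in[n]$ a \emph{record} if $a_j>a_i$ for all $0\le i<j$, and let $N(S)\subseteq[n]$ be the set of nonrecords.

\begin{proposition}\label{proposition: strata}
For regular $X$ and every $S$, the set $Z_{X,h}\cap M_S$ is nonempty, and its codimension in $M_n$ is
$$|\lambda|+\sum_{t=1}^k(n-s_t+t)-\sum_{j\in N(S)}\lambda_j.$$
\end{proposition}

\begin{proof}
For a matrix in $M_S$, let $V_j$ be the span of the first $j$ columns, so $\dim V_j=j-d_j$. The matrix lies in $Z_{X,h}$ exactly when $X:V_j\to\C^n/V_{h(j)}$ has rank at most $d_{h(j)}$ for each $j$. For $T\in M_n$, define
$$K_j(T)=\{u\in\C^{\,j-d_j}\mid Tu\in\C^{\,h(j)-d_{h(j)}}\},$$
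where $\C^i$ is spanned by the first $i$ standard basis vectors. Let
$$C=\{T\in M_n\mid\dim K_j(T)\ge a_j\text{ for all }j\}.$$
The set $C$ is closed, contains $0$, and is stable under adding elements of $\mathfrak b$. If $V_j=g\C^{\,j-d_j}$ for all $j$, the rank conditions say that $g^{-1}Xg\in C$. Both $M_S$ and $G$ are fiber bundles over the variety of partial flags $(V_j)$. By Lemma~\ref{lemma: flat}, it suffices to show that $C$ is irreducible of codimension $\sum_{j\notin N(S)}\lambda_j$.

The spaces $K_j(T)$ increase with $j$, so only the conditions at records are needed. Let $j_1<j_2<\cdots$ be the records. Since $a_j\le a_{j-1}+1$, we have $a_{j_r}=r$. Put $\delta_0=0$ and $\delta_r=d_{h(j_r)}$, so that $j_r-d_{j_r}=r+\delta_r$. Then $C$ is the image of
$$\widetilde C=\{(T,\ L_1\subset L_2\subset\cdots)\mid \dim L_r=r,\ L_r\subseteq K_{j_r}(T)\}.$$
Given $L_{r-1}$, the space $L_r\subseteq\C^{\,r+\delta_r}$ varies in a projective space of dimension $\delta_r$, and it imposes $\lambda_{j_r}+\delta_r$ new independent linear conditions on $T$. Thus $\widetilde C$ is irreducible of dimension $n^2-\sum_r\lambda_{j_r}$.

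It remains to find one finite nonempty fiber of $\widetilde C\to C$. Let $T$ have a $1$ in position $(n+1-t,\,t+r)$ whenever $\delta_{r-1}<t\le\delta_r$, and zeros elsewhere. Its first $r+\delta_r$ columns contain exactly the ones with $t\le\delta_r$. These lie in distinct columns and in the last $\delta_r$ rows. Hence $\dim K_{j_r}(T)=r$ for every $r$, and the fiber over $T$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: classification}]
In terms of $\lambda$, the inequalities in parts (1) and (2) are
\begin{align}
\lambda_1+\lambda_i&\le n-i+1\qquad(2\le i\le h(1)),\label{eq: weak}\\
\lambda_1+\lambda_i&\le n-i\phantom{{}+1}\qquad(2\le i\le h(1)).\label{eq: strict}
\end{align}
Let $b(i)=\min\{j\mid h(j)\ge i\}$ and $\sigma_i=\lambda_{b(i)}+\lambda_{\max(i,2)}$. We claim that
\begin{equation}\label{eq: bound}
\codim(Z_{X,h}\cap M_S)\ge|\lambda|+\sum_{i\in S}(n-i+1-\sigma_i).
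\end{equation}
Let $N'$ be the multiset consisting of $b(i)$ and $\max(i,2)$ for each $i\in S$. For $j\ge2$, it has $d_j+d_{h(j)}$ elements in $[j]$, while
$$|N(S)\cap[j]|=j-\max(a_0,\ldots,a_j)\le d_j+d_{h(j)}.$$
If $1\in N(S)$, then $d_{h(1)}\ge1$, so $1\in N'$. Thus $N'$ has at least as many elements as $N(S)$ in every initial interval. As $\lambda$ is nonnegative and nonincreasing, $\sum_{j\in N(S)}\lambda_j\le\sum_{i\in S}\sigma_i$. Now~\eqref{eq: bound} follows from Proposition~\ref{proposition: strata}.

Suppose~\eqref{eq: weak} holds. Then $\sigma_i\le n-i+1$ for $2\le i\le h(1)$, and also for $i=1$ because $\sigma_1=\sigma_2$. Taking $i=h(1)$ gives $\lambda_{h(1)}\le1$. Since $\lambda_{b(i)}\le n-i$ always, we get $\sigma_i\le n-i+1$ for $i>h(1)$ as well. So $\codim Z_{X,h}=|\lambda|$. In the same way,~\eqref{eq: strict} gives $\sigma_i\le n-i$ for all $i$, so that every stratum with $S\ne\emptyset$ has codimension greater than $|\lambda|$.

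Conversely, for $2\le i\le h(1)$ we have $N(\{i\})=\{1,i\}$. The corresponding stratum has codimension $|\lambda|+n-i+1-\lambda_1-\lambda_i$. Hence~\eqref{eq: weak} is equivalent to $\codim Z_{X,h}=|\lambda|$. This condition implies that $Z_{X,h}$ is Cohen--Macaulay with the stated polynomials, by Proposition~\ref{proposition: expected}. A Cohen--Macaulay cone is equidimensional. If $Z_{X,h}$ is equidimensional, its codimension is that of $\oY_{X,h}$, namely $|\lambda|$. This proves (1).

For (2), assume~\eqref{eq: strict}. Every component of $Z_{X,h}$ has codimension at most $|\lambda|$ and so meets $G$. Thus $Z_{X,h}$ is irreducible. If $Z_{X,h}$ is irreducible, it is Cohen--Macaulay by (1) and generically reduced, so $J_{X,h}$ is prime. If $J_{X,h}$ is prime, then $Z_{X,h}=\oY_{X,h}$ has multidegree $P_h$ by (1).

Finally, suppose $P_h$ is the multidegree of $\oY_{X,h}$, and let $2\le i\le h(1)$. The code of $w_h$ has $\lambda_j$ in position $j+h(j)$ and zeros elsewhere. So $\Sch_{w_h}(y_1,\ldots,y_{2n})$ contains the monomial $\prod_jy_{j+h(j)}^{\lambda_j}$. In a compatible sequence~\cite{BJS93} for this monomial, we may lower all entries of the smallest value $1+h(1)$ to $i$. Schubert polynomials have nonnegative coefficients, so $P_h$ contains $x_i^{\lambda_1}\prod_{j\ge2}x_j^{\lambda_j}$. Proposition~\ref{proposition: multidegree} now gives $\lambda_1+\lambda_i\le n-i$.
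\end{proof}

\section{Patterns in Hessenberg functions}

Theorem~\ref{theorem: main} depends only on the behavior of $h$ on a few short intervals. This section defines the relevant patterns and shows that each one occurs almost always.

Fix $m\ge2$ and $s\ge1$. A \emph{pattern} is a sequence $\bg=(g_0,\ldots,g_{s-1})$ of Hessenberg functions on $[m]$, not necessarily indecomposable, in which $g_0$ is the constant function $m$. We say $h$ \emph{contains} $\bg$ if there are integers $0\le p_0<\cdots<p_s\le n-m$ such that
$$p_{a+1}\ge p_a+m\quad\text{and}\quad h(p_a+j)=p_{a+1}+g_a(j)\qquad(0\le a<s,\ j\in[m]).$$
We call $\{p_a+1,\ldots,p_a+m\}$ the $a$-th \emph{window}. Every pattern is contained in an indecomposable function with $n=(s+1)m$: take $p_a=am$, and let $h=n$ on the last window.

\begin{lemma}\label{lemma: random}
Every pattern is contained in almost all $h$.
\end{lemma}

\begin{proof}
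Let $\xi_1,\xi_2,\ldots$ be independent random variables with $\Pr(\xi_i=k)=2^{-k-1}$ for $k\ge0$, and put $H(j)=\xi_1+\cdots+\xi_j$. Each Hessenberg function on $[n]$ equals $H|_{[n]}$ with probability $4^{-n}$. The indecomposable ones are counted by a Catalan number, so together they have probability of order $n^{-3/2}$. It therefore suffices to bound by $\exp(-cn^{1/3})$ the probability that $H|_{[n]}$ is a Hessenberg function not containing $\bg$.

We run a sequence of trials, the first starting at $1$. A trial starting at $p_0$ defines $p_{a+1}=\max(H(p_a),\,p_a+m)$ for $0\le a<s$. It \emph{succeeds} if $\xi_{p_0}=m+1$ and
$$\xi_{p_a+1}+\cdots+\xi_{p_a+j}=g_a(j)\qquad(0\le a<s,\ j\in[m]).$$
The next trial starts at $p_s+m+1$. The location of each window is determined by the variables preceding it. Hence, given all earlier trials, a trial succeeds with a fixed probability $\delta>0$.

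Suppose $H|_{[n]}$ is a Hessenberg function and a trial with $p_s+m\le n$ succeeds. Then $H(p_0)\ge p_0+m$, so $p_1=H(p_0)$. If $p_{a+1}=H(p_a)$, then $H(p_{a+1})\ge H(p_a+m)=p_{a+1}+m$. By induction $p_{a+1}=H(p_a)$ for all $a<s$, so $H|_{[n]}$ contains $\bg$.

The $\xi_i$ have mean $1$ and exponential tails. By Chernoff's bound, $H(j)\le j+n^{2/3}$ for all $j\le n$, except on an event of probability at most $n\exp(-c'n^{1/3})$ with $c'>0$. Off this event, and for large $n$, the first $K=\lfloor n^{1/3}/(s+2)\rfloor$ trials all end before $n$. They all fail with probability $(1-\delta)^K$, which proves the lemma.
\end{proof}

\section{Fibers of the collapsing and incidence problems}

We next show that a pattern in $h$ produces fibers of $q$ that do not involve $X$ at all. Let $W$ be a vector space of dimension $m$. Given a pattern $\bg$ and vectors $\bw=(w^a_j)$ in $W$, indexed by $a\in[s]$ and $j\in[m]$, let $\Phi(\bg,\bw)$ be the scheme of tuples $(U^1,\ldots,U^s)$ of complete flags in $W$ such that
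$$w^a_j\in U^a_j\quad(1\le a\le s),\qquad U^a_j\subseteq U^{a+1}_{g_a(j)}\quad(1\le a<s)$$
for all $j$. We regard fibers of $q$ as subschemes of $G/B$. The fiber over a matrix outside $\oY_{X,h}$ is empty.

\begin{proposition}\label{proposition: fibers}
Suppose $X$ is regular and $h$ contains $\bg$. There are a closed embedding $\iota:\Fl(W)^s\to G/B$ and an affine-linear map $\bw\mapsto A(\bw)\in M_n$ such that
$$q^{-1}(A(\bw))=\iota(\Phi(\bg,\bw))$$
as schemes, for every $\bw$. The vector $w^a_j$ affects only column $p_a+j$ of $A(\bw)$.
\end{proposition}

\begin{proof}
Choose a complete flag $V_\bullet$ stable under $X$. Put $N=p_s+m$ and $N'=p_s-sm$. A subquotient of a cyclic $\C[X]$-module is cyclic, so some $v\in V_N$ generates $V_N/V_{N'}$. Identify $W$ with the span of $v,X^{s+1}v,\ldots,X^{(s+1)(m-1)}v$. Then
$$V_N=V_{N'}\oplus W\oplus XW\oplus\cdots\oplus X^sW,$$
and $X^a$ is injective on $W$ for $a\le s$.

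We define spaces $E_i$ for those $i$ that do not satisfy $p_a<i<p_a+m$ for any $a$. Let $E_i=V_i$ if $i\le p_0$ or $i\ge N$. If $1\le a\le s$ and $p_{a-1}+m\le i\le p_a$, let
$$E_i=V_{i-am}\oplus W\oplus\cdots\oplus X^{a-1}W.$$
Here $i-am\le N'$, so $\dim E_i=i$. Also $E_{p_a+m}=E_{p_a}\oplus X^aW$ for $0\le a\le s$. Fix a complete flag $U^0$ in $W$. Let $\iota(U^1,\ldots,U^s)$ be the flag with $F_i=E_i$ wherever $E_i$ is defined, and with
$$F_{p_a+j}=E_{p_a}\oplus X^aU^a_j\qquad(0\le a\le s,\ j\in[m]).$$

If $i$ is not in one of the windows $1,\ldots,s$, the spaces $F_{i-1}$ and $F_i$ of this flag do not depend on $U^1,\ldots,U^s$. For such $i$, let column $i$ of $A(\bw)$ be a fixed vector of $F_i\setminus F_{i-1}$. For $a\ge1$, let column $p_a+j$ be $X^aw^a_j$.

We show that every flag $F_\bullet$ in $q^{-1}(A(\bw))$ is in the image of $\iota$, working upward in $i$. Outside the windows $1,\ldots,s$, the space $F_i$ is determined by $F_{i-1}$ and column $i$. At the top of window $a\ge1$, the equality $h(p_{a-1}+m)=p_a+m$ gives
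$$F_{p_a+m}\supseteq E_{p_a}+XE_{p_{a-1}+m}\supseteq E_{p_a}+X^aW=E_{p_a+m}.$$
Equality holds by dimension. So $F_\bullet=\iota(U^1,\ldots,U^s)$ for unique flags $U^a$, and the remaining column conditions say $w^a_j\in U^a_j$.

It remains to translate the Hessenberg conditions for such a flag. Each $F_i$ is spanned by an $X$-stable subspace together with the spaces $X^aU^a_j$ for $p_a+j\le i$. The conditions therefore amount to
$$X^{a+1}U^a_j\subseteq F_{h(p_a+j)}\qquad(0\le a\le s,\ j\in[m]).$$
For $a=s$ this is automatic, since $h(p_s+j)\ge h(p_{s-1}+m)=N$ and $V_N$ is stable. For $a<s$ the right side is $E_{p_{a+1}}\oplus X^{a+1}U^{a+1}_{g_a(j)}$, so the condition is $U^a_j\subseteq U^{a+1}_{g_a(j)}$. This is vacuous for $a=0$. The whole argument applies to flags of subbundles over any base, so it identifies the two schemes.
\end{proof}

The schemes $\Phi(\bg,\bw)$ can express any number of incidence conditions on a single subspace. Fix $0\le p\le m$. For $t\in[r]$, fix an integer $l_t\in[m]$ with $l_t\ge p$, and a list of $k_t\ge1$ vectors in $W$ with span $P_t$. Define the scheme
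$$\Sigma=\{(U,H_1,\ldots,H_r)\mid\dim U=p,\ \dim H_t=l_t,\ U+P_t\subseteq H_t\subseteq W\}.$$

\begin{lemma}\label{lemma: incidence}
There are a pattern $\bg$ with $s=k_1+\cdots+k_r$, depending only on $m$, $p$, and the $k_t$, and vectors $\bw$, depending linearly on the lists, such that $\Phi(\bg,\bw)$ is a flag bundle over $\Sigma$. On this bundle $U^a_p=U$ for every $a\in[s]$.
\end{lemma}

\begin{proof}
Divide $[s]$ into consecutive runs of lengths $k_1,\ldots,k_r$. For $1\le a<s$, let $g_a$ be the identity if $a$ and $a+1$ are in the same run. This forces $U^a=U^{a+1}$. Otherwise let $g_a(j)=p$ for $j\le p$ and $g_a(j)=m$ for $j>p$. This forces only $U^a_p=U^{a+1}_p$. As $a$ goes through run $t$, let $w^a_{l_t}$ go through list $t$. Set all other $w^a_j$ to zero. A point of $\Phi(\bg,\bw)$ is then a point of $\Sigma$ together with, for each $t$, a complete flag refining $U\subseteq H_t$.
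\end{proof}

\begin{lemma}\label{lemma: universal}
Every nonempty projective scheme $Y$ is isomorphic to some $\Sigma$.
\end{lemma}

\begin{proof}
Embed $Y$ in the space $\PP(E)$ of lines in a vector space $E$ with $\dim E\ge2$, so that it is cut out by forms of one degree $d\ge2$. Let $\Sym^dE$ denote the symmetric tensors, and put $E'=\Sym^{d-1}E$. Let $N\subseteq\Sym^dE\subseteq E\otimes E'$ be the annihilator of the forms. If $x\subseteq E$ and $y\subseteq E'$ are lines with $x\otimes y\subseteq\Sym^dE$, symmetry forces $y=x^{\otimes(d-1)}$. The same holds for line subbundles over any base. Hence
$$Y\cong\{(x,y)\in\PP(E)\times\PP(E')\mid x\otimes y\subseteq N\}.$$

Let $e_1,\ldots,e_c$ be a basis of $(E')^*$, and define $W$ by $W^*=N\otimes(E')^*$. Consider the scheme parametrizing a $c$-dimensional subspace $L\subseteq W^*$ together with
\begin{itemize}
\item for each $i\in[c]$, a line contained in both $L$ and $N\otimes e_i$;
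\item a line contained in both $L$ and $N\otimes(e_1+\cdots+e_c)$; and
\item a $(c-1)$-dimensional subspace contained in both $L$ and the kernel of the contraction $N\otimes(E')^*\to E$.
\end{itemize}
Taking annihilators shows that this scheme has the form $\Sigma$.

The first $c$ lines force $L=\bigoplus_i\ell_i\otimes e_i$ for lines $\ell_i\subseteq N$. The next line forces all $\ell_i$ to equal one line $\ell$. The last subspace is then $\ell\otimes y^\perp$ for a line $y\subseteq E'$. It lies in the kernel of the contraction exactly when $\ell\subseteq E\otimes y$, that is, when $\ell=x\otimes y$ for a line $x\subseteq E$. These steps are again valid for subbundles, so the scheme is $Y$.
\end{proof}

\section{Matrix Hessenberg varieties and the main theorem}

We now prove Theorem~\ref{theorem: main}. Each part comes from one choice of incidence problem.

\begin{proof}[Proof of part (1)]
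Take $m=4$, $p=2$, and $r=4$. Let each $l_t=3$, and let $P_1,\ldots,P_4$ be general two-dimensional subspaces, each given by a basis. Two lines in $\PP^3$ meet four general lines, so $\Sigma$ consists of two points, with subspaces $U'\ne U''$. Let $\bg$ and $\bw$ be as in Lemma~\ref{lemma: incidence}, so $s=8$. By Lemma~\ref{lemma: random} we may assume that $h$ contains $\bg$. By Proposition~\ref{proposition: fibers}, the fiber of $q$ over $A=A(\bw)$ has two connected components $\Phi'$ and $\Phi''$, on which $U=U'$ and $U=U''$ respectively.

We work in the analytic topology and put $e=\dim\oY_{X,h}$. Since $q$ is proper, $A$ has an open neighborhood $O$ in $M_n$ such that $q^{-1}(O)$ is a disjoint union of open sets $\Omega'\supseteq\Phi'$ and $\Omega''\supseteq\Phi''$. Their images $T'$ and $T''$ are closed analytic subsets of $O$. Both contain $A$, and their union is $\oY_{X,h}\cap O$. The set $q^{-1}(G)$ is dense in $\tY_{X,h}$, and $q$ is injective on it. Thus $T'$ and $T''$ have pure dimension $e$ and no common component, and $T'\cap T''$ consists of singular matrices. In particular, $\oY_{X,h}$ has at least two branches at $A$ and is not normal.

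Suppose that $\oY_{X,h}$ is Cohen--Macaulay at $A$. By Hartshorne's theorem, the spectrum of a Cohen--Macaulay local ring is connected in codimension one~\cite{Har62}. So $T'\cap T''$ has dimension $e-1$ at $A$. By properness, the set $\Omega'\cap q^{-1}(T'')$ then has dimension at least $e-1$ at some point $(F_\bullet,A)$ with $F_\bullet\in\Phi'$. This set lies in $D_1\cup\cdots\cup D_n$, which has pure dimension $e-1$. It therefore contains a branch of some $D_i$ at $(F_\bullet,A)$. Since $D_i$ is a vector bundle over $\Y_{X,h}$, each of its branches at this point contains the germ of its fiber over $F_\bullet$. We conclude that
\begin{equation}\label{eq: germ}
\text{if $A'$ is near $A$ and $(F_\bullet,A')\in D_i$, then $A'\in T''$.}
\end{equation}

Write $F_\bullet=\iota(U^1,\ldots,U^8)$, and choose a window $a\ge1$ that does not contain $i$. Choose a basis $u_1,u_2$ of $U^a_2=U'$ with $u_1\in U^a_1$. The vectors $w^a_1$ and $w^a_2$ are zero. Replace them by $\varepsilon u_1$ and $\varepsilon u_2$ to get $\bw_\varepsilon$. Column $i$ does not change, so $(F_\bullet,A(\bw_\varepsilon))\in D_i$. For $\varepsilon\ne0$, however, every point of $\Phi(\bg,\bw_\varepsilon)$ lies in $\Phi(\bg,\bw)$ and has $U^a_2=U'$. By Proposition~\ref{proposition: fibers}, the whole fiber over $A(\bw_\varepsilon)$ lies in $\Phi'$. Since $\Phi'$ is compact, this fiber lies in $\Omega'$ for small $\varepsilon$. Hence $A(\bw_\varepsilon)\notin T''$, contradicting~\eqref{eq: germ}.
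\end{proof}

\begin{proof}[Proof of part (2)]
Lemmas~\ref{lemma: universal} and~\ref{lemma: incidence} give $\bg$ and $\bw$ such that $\Phi(\bg,\bw)$ is a flag bundle over $Y$. The first statement follows from Lemma~\ref{lemma: random} and Proposition~\ref{proposition: fibers}.

For the second, take $Y$ to be an elliptic curve. The resulting fiber $\Phi$ is smooth and projective, with $H^1(\Phi,\mathcal O_\Phi)\ne0$. By Hodge theory the map $H^1(\Phi,\C)\to H^1(\Phi,\mathcal O_\Phi)$ is onto. By proper base change it factors through the stalk of the analytic sheaf $R^1q_*\mathcal O$, so $R^1q_*\mathcal O\ne0$. When $X$ is semisimple, $\tY_{X,h}$ is smooth, so it resolves the normalization of $\oY_{X,h}$. The normalization map is finite, so this resolution also has a nonzero first direct image. Thus the singularities of the normalization are not rational.
\end{proof}

\begin{proof}[Proof of part (3)]
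Take $p=m-2$ and $r=2m-3$, with all $l_t=m-1$ and all $k_t=2$. The pattern of Lemma~\ref{lemma: incidence} has $s=4m-6$, so it is contained in an indecomposable $h$ with $n=m(4m-5)$. Choose $P_1,\ldots,P_{r-1}$ to be general two-dimensional subspaces. Each imposes a Schubert divisor condition on $U$, in a Grassmannian of dimension $2m-4=r-1$. By Kleiman's transversality theorem~\cite{Kle74}, the number of distinct solutions $U_1,\ldots,U_C$ is the degree of this Grassmannian,
$$C=\frac1{m-1}\binom{2m-4}{m-2}.$$

Choose $u\in W$ outside every $U_i$, and outside every $U_i+U_j$ that is a proper subspace of $W$. The hyperplanes $U_i+\C u$ are then distinct. Let the last list be $(u,u')$, where $u'$ moves along a general affine line in $W$. The scheme $\Sigma$ is nonempty exactly when $u'$ lies on one of the $C$ hyperplanes. By Lemma~\ref{lemma: incidence} and Proposition~\ref{proposition: fibers}, the matrices $A(\bw)$ form an affine line in $M_n$ that meets $\oY_{X,h}$ in exactly $C$ points. A polynomial of degree less than $C$ that vanishes on $\oY_{X,h}$ vanishes on this whole line. So such polynomials cannot cut out $\oY_{X,h}$. Finally, $\log_2C=2m-O(\log m)$ and $\sqrt n=2m-O(1)$.
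\end{proof}

\begin{remark}
We have not classified the functions $h$ for which $\oY_{X,h}$ is Cohen--Macaulay. They include more than those in Theorem~\ref{theorem: classification}(2). For example, let $X$ be diagonal and regular, and let $h(i)=i+1$ for $i<n$. Then $\Y_{X,h}$ is the closure of a torus orbit through some $gB$~\cite{DMPS92}. Hence $\oY_{X,h}$ is the closure of the set of row rescalings of matrices in the linear space $g\mathfrak b$. This is the multicone over a multiview variety, so it is normal and Cohen--Macaulay by a theorem of Conca, De Negri, and Gorla~\cite{CDG18}. On the other hand, Theorem~\ref{theorem: classification} shows that $Z_{X,h}$ is not even equidimensional when $n\ge5$.
\end{remark}

\end{document}
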